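\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\setkomafont{title}{\normalfont}
\setkomafont{disposition}{\normalfont\bfseries}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PLS}{\ensuremath{\mathsf{PLS}}}
\newcommand{\MAXCUT}{\textup{\textsc{MaxCut}}}
\newcommand{\FLIP}{\textup{\textsc{Flip}}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{Matrix Switching and Local Max-Cut of Degree Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that finding a locally maximal cut is \PLS-complete for graphs of maximum degree four with positive integer weights. Since degree three is solvable in polynomial time, this determines the degree at which the problem becomes hard. With weights of both signs the graph may in addition be taken to be bipartite. Thus it is \PLS-complete to switch the signs of rows and columns of an integer matrix so that all row and column sums become nonnegative, even if every row and column has at most four nonzero entries. We also deduce that finding a metastable state of an Ising spin glass on a grid with two layers is \PLS-complete.
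\end{abstract}

\section{Introduction}

Every real matrix can be given nonnegative row and column sums by changing the signs of some rows and columns: keep switching a row or column of negative sum, and note that the sum of all entries increases each time. How hard is it to find such signs? Hansen, Ibsen-Jensen, Podolskii and Tsigaridas~\cite{HIPT} arrived at this \emph{matrix switching game} when turning ill-conditioned matrices into matrix games whose optimal strategies need very small probabilities. They observed that it amounts to finding a local optimum of \MAXCUT\ in a bipartite graph under the \FLIP\ neighborhood, where one vertex at a time may change sides. They asked whether this problem is complete for the class \PLS\ of polynomial local search problems~\cite{JPY}, and proved completeness when two vertices may move at once.

For general graphs, \PLS-completeness was shown by Sch\"affer and Yannakakis~\cite{SY}. Their theorem has become a standard source of hardness, in particular for pure Nash equilibria~\cite{FPT,ARV}, and many reductions from it inherit the degree of the graph. In degree three a local optimum can be found in polynomial time, as shown by Loebl~\cite{Loebl}, and Poljak~\cite{Poljak} proved that local search then stops after $O(n^2)$ steps. Ackermann, R\"oglin and V\"ocking~\cite{ARV} asked for the smallest degree for which the problem is \PLS-complete. Els\"asser and Tscheuschner~\cite{ET} proved completeness for degree five. For degree four, Monien and Tscheuschner~\cite{MT} showed that local search can be forced to take exponentially many steps, and Michel and Scott~\cite{MS} found a simpler example. These lower bounds say nothing about algorithms other than local search, and the complexity of degree four has remained open; see~\cite{KV,HHH} for recent statements of the problem.

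In this paper we answer the question of the degree and the question of bipartite graphs by a single construction.

\subsection{Our Results}

All weights are integers written in binary, and the neighborhood is always \FLIP. Our main result is the following.

\begin{theorem}\label{THM:Four}
  \MAXCUT\ is \PLS-complete on graphs of maximum degree four with positive weights.
\end{theorem}

Hence the answer to the question of Ackermann, R\"oglin and V\"ocking is four, unless every problem in \PLS\ is solvable in polynomial time. In terms of games, finding a pure Nash equilibrium is \PLS-complete when each player has two actions and plays an anti-coordination game with at most four others.

A bipartite graph with positive weights has an obvious maximum cut, so the next statement needs weights of both signs.

\begin{theorem}\label{THM:Bipartite}
  \MAXCUT\ is \PLS-complete on bipartite graphs of maximum degree four. Equivalently, finding a local optimum of the matrix switching game is \PLS-complete for integer matrices with at most four nonzero entries in every row and column.
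\end{theorem}

Local optima of \MAXCUT\ are also the \emph{metastable states} of an Ising spin glass without external field, that is, the states whose energy cannot be lowered by flipping one spin. Barahona~\cite{Barahona} showed that a ground state can be found in polynomial time on a planar grid, whereas this is \NP-hard on a grid with two layers. We show that on two layers it is hard to find even a metastable state.

\begin{theorem}\label{THM:Grid}
  \MAXCUT\ is \PLS-complete on $L\times L\times 2$ grids.
\end{theorem}

From Monien, Els\"asser and Tscheuschner~\cite{MT,ET} we take the method of letting a circuit of light edges read some vertices and break the ties of others. Chains of vertices biased in this way are used in~\cite{ET} as well. Passing a solution back and forth between two registers goes back to Krentel~\cite{Krentel} and to~\cite{SY}.

The difficulty in degree four is that being read costs a vertex one edge and being biased costs it another, which leaves too few edges for the constraints. We use two new ingredients. The first is a frustrated cycle, called a ring, which passes both a bias and a constraint to a vertex through only two of its edges. The second is that a violated constraint is never repaired by heavy edges. It raises an alarm, and the light circuit responds by resetting the computation. Our reductions are ordinary \PLS-reductions; we do not claim that they are tight in the sense of~\cite{SY}.

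\subsection{Organization of the paper}

Section~\ref{SEC:Prelim} fixes notation and describes how ties are broken. In Section~\ref{SEC:Grid} we derive Theorem~\ref{THM:Grid} from Theorem~\ref{THM:Four}, which also illustrates the method in a simple case. Section~\ref{SEC:Formulas} introduces the problem we reduce from. Section~\ref{SEC:Main} contains the main construction and the proofs of Theorems~\ref{THM:Four} and~\ref{THM:Bipartite}.

\section{Preliminaries}\label{SEC:Prelim}

\subsection{Local Search and Maximum Cut}

We view a cut of a weighted graph as an assignment of values $0$ and $1$ to the vertices. Its cost is the total weight of the edges whose ends differ. It is a \emph{local optimum} if changing one value does not increase the cost. A \PLS-reduction consists of a polynomial time map of instances and a polynomial time map of solutions in the opposite direction, taking local optima to local optima. The problems in our theorems are clearly in \PLS. The only outside result needed for their hardness is the following.

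\begin{theorem}[Sch\"affer and Yannakakis~\cite{SY}]\label{THM:SY}
  \MAXCUT\ with nonnegative weights is \PLS-complete under the \FLIP\ neighborhood.
\end{theorem}

A \emph{literal} is a vertex $v$ or its negation $\ol v$. It is convenient to let edges join literals. An edge $\{a,b\}$ of \emph{strength} $w>0$ contributes $w$ to the cost when the literals $a$ and $b$ have the same value. It is the same edge as $\{\ol a,\ol b\}$. Up to an additive constant it is a \MAXCUT\ edge of weight $w$ if exactly one of $a,b$ is negated, and of weight $-w$ otherwise. Parallel edges are merged by adding their weights.

On the edge $\{a,b\}$ we say that $a$ \emph{sees} the value of $b$, and that $\ol a$ sees the value of $\ol b$. The strength of a vertex is the total strength of its edges. An assignment is then a local optimum if and only if every vertex sees its own value on at least half of its strength.

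To \emph{switch} a vertex $v$ is to exchange the names $v$ and $\ol v$. This changes the signs of the weights at $v$ and gives an equivalent instance. Complementing all values preserves the cost. We may therefore single out a vertex $\zero$ and assume that it has value $0$.

\subsection{Breaking Ties}

\begin{lemma}[cf.~\cite{MT,ET}]\label{LEM:Ties}
  Let a graph with integer strengths have vertices numbered $1,\dots,T$, and call its edges heavy. Let each vertex have zero, one or three \emph{inputs}, which are literals of earlier vertices. Multiply all strengths by $4^T$, and join vertex $i$ to each of its inputs by an edge of strength $4^{T-i}$. Then the following holds in every local optimum. A vertex that sees a value on more than half of its heavy strength has that value. Every other vertex with inputs equals the majority of its inputs.
\end{lemma}
\begin{proof}
  The input edges of all vertices after vertex $i$ have total strength at most $3\sum_{j>i}4^{T-j}<4^{T-i}$. For $i=0$ this shows that a strict majority among the heavy edges outweighs all new edges. If the heavy edges of vertex $i$ are tied, its own inputs give a margin of at least $4^{T-i}$, which outweighs its remaining edges.
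\end{proof}

A vertex without heavy edges is thus a copy gate or a majority gate. Since inputs are literals and $\zero$ is available, any Boolean circuit can be built from such gates. By inserting copy gates we always arrange that each input vertex of the circuit, including $\zero$, and each majority gate has fan-out at most one, and that each copy gate has fan-out at most two. All gates then have degree at most four. We call the connections of such a circuit \emph{wires}.

\subsection{Guided Networks}

\begin{definition}
  A \emph{guided network} is a graph with integer strengths on an ordered set of vertices beginning with $\zero$. Every vertex $v\neq\zero$ has a \emph{guide}, which is a Boolean function of earlier vertices given by a circuit. An assignment with $\zero=0$ is \emph{stable} if every vertex $v\ne\zero$ obeys two rules.
  \begin{itemize}
  \item[(M)] If $v$ sees a value on more than half of its strength, then $v$ has that value.
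  \item[(G)] If $v$ sees the value of its guide on at least half of its strength, then $v$ equals its guide.
  \end{itemize}
\end{definition}

A guide is \emph{local} if it is just the value that $v$ sees on one specified edge, and \emph{external} otherwise. A vertex is \emph{read} if it is an input of some external guide. The \emph{load} of a vertex $v\neq\zero$ is its degree, plus one if its guide is external, plus one if it is read.

\begin{lemma}\label{LEM:Compile}
  Let $N$ be a guided network with all loads at most four. One can compute in polynomial time a \MAXCUT\ instance of maximum degree four, from any local optimum of which a stable assignment of $N$ can be read off. If $N-\zero$ is bipartite, the instance can be made bipartite. If $N-\zero$ has only positive weights after switching some vertices, the instance can be made to have only positive weights.
\end{lemma}
\begin{proof}
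  Compute all external guides by a circuit of copy and majority gates. Give each vertex $v\neq\zero$ of $N$ one input, namely the gate computing its guide or the literal that is its local guide. As guides depend only on earlier vertices, the vertices and gates can be numbered so that Lemma~\ref{LEM:Ties} applies, and this gives (M) and (G). The input edge of a local guide merges with an existing edge of the same sign. Hence the degree of $v$ is at most its load.

  For the last two statements we lengthen some wires before applying Lemma~\ref{LEM:Ties}. In the bipartite case, extend the 2-coloring of $N-\zero$ arbitrarily to the gates, and insert a copy gate into every wire whose ends have the same color. In the positive case, perform the given switches, insert a copy gate into every wire of negative weight, and switch this gate if needed. Both halves of such a wire have the same sign, so both can be made positive.

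  It remains to deal with $\zero$. Let it have $D$ edges, and let $W$ exceed the total strength of the graph. Replace $\zero$ by a path $c_1,\dots,c_{2D}$ in which $\{c_j,c_{j+1}\}$ has strength $(2D-j)W$. Attach the $k$th edge of $\zero$ to either $c_{2k-1}$ or $c_{2k}$. For $j\geq2$ the edge to $c_{j-1}$ carries more than half of the strength of $c_j$. So in a local optimum all $c_j$ are equal, and they act as the single vertex $\zero$. In the bipartite case we choose among $c_{2k-1}$ and $c_{2k}$ the one of the right color. In the positive case we switch all $c_j$ with $j$ even, which makes the path positive, and choose the one that gives the attached edge positive weight.
\end{proof}

\section{Grids with Two Layers}\label{SEC:Grid}

\begin{proof}[Proof of Theorem~\ref{THM:Grid} from Theorem~\ref{THM:Four}]
  Let $G$ be an instance of maximum degree four. Replace each edge $e=\{a,b\}$ by a path $a,h_1,\dots,h_k,b$ of heavy edges, all with the strength of $e$. The length $k$ is determined by the layout below. A circuit reads the vertices of $G$ and finds the first vertex $v$, if any, whose flip would improve the cut of $G$. It outputs $p_e=\ol a$ if $a$ is a literal of $v$, $p_e=\ol b$ if $b$ is a literal of $v$, and $p_e=0$ otherwise. Each $h_j$ gets a copy of $p_e$ as its input, and the vertices of $G$ get no inputs. Apply Lemma~\ref{LEM:Ties}.

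  Consider a local optimum, and suppose that $v$ exists. Let $e=\{a,b\}$ be an edge on which $v$ sees the opposite of its own value in $G$, where $a$, say, is the literal of $v$. Then $b$ has value $p_e$. Hence $h_k$ sees $p_e$ on at least half of its heavy strength, so $h_k=p_e$, and by induction $h_1=p_e$. Thus $v$ sees the opposite of its value on more than half of its heavy strength, a contradiction. So every local optimum restricts to a local optimum of $G$.

  We now lay out this graph in a sufficiently large box of $\mathbb Z^2\times\{0,1\}$. \emph{Column} $x$ consists of the points $(x,\cdot,0)$, and \emph{row} $y$ of the points $(\cdot,y,1)$. Place the vertices of $G$, the gates and $\zero$ at distinct sites $(9i,0,1)$. From each site there leave five paths, called ports, each of which continues along its own column in the direction of increasing $y$. Four of the ports are accompanied by a \emph{rail}. For the site $(0,0,1)$ they are as follows, and for the other sites they are translated.
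  \[
  \begin{array}{l|l}
    \text{beginning of the port} & \text{rail}\\\hline
    (0,0,0) & \text{none}\\
    (1,0,1),\ (1,0,0) & \text{column $2$ and } (2,0,1)\\
    (-1,0,1),\ (-1,0,0) & \text{column $-2$ and } (-2,0,1)\\
    (0,1,1),\dots,(3,1,1),\ (3,1,0) & \text{column $4$ and } (0,2,1),\dots,(4,2,1)\\
    (0,-1,1),\dots,(-3,-1,1),\ (-3,-1,0) & \text{column $-4$ and } (0,-2,1),\dots,(-4,-2,1)
  \end{array}
  \]
  All these sets are disjoint. A vertex of $G$ uses the first port for the wire that reads it, and the others for its edges.

  Give each edge $e$ of $G$ two private rows $y$ and $y+1$, with $y\geq3$. The path of $e$ follows its two ports to height $y$ and joins them along row $y$. The two rails together with row $y+1$ form a connected set $R_e$, which contains a neighbor of every $h_j$. Route each wire between two sites in the same way, through a private row, as a chain of copy gates. The wire carrying $p_e$ follows a port of the gate computing it to height $y+1$, and there enters $R_e$. The vertices of $R_e$ copy $p_e$ along a spanning tree and serve as inputs of the $h_j$. All unused edges of the grid get weight zero. The box has polynomial size.
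\end{proof}

\section{Guided Formulas}\label{SEC:Formulas}

A \emph{guided system} consists of Boolean variables $x_1,\dots,x_n$, a circuit $V$ accepting the all-zero assignment, and for each $i$ a circuit $t_i(x_1,\dots,x_{i-1})$, called the guide of $x_i$. An assignment is \emph{valid} if $V$ accepts it. A \emph{move} leads from a valid assignment to another one by flipping a single variable that differs from its guide. A \emph{sink} is a valid assignment that has no move. Sinks exist, since a move lexicographically increases the string recording which variables agree with their guides. Other local search problems with lexicographic costs are studied by Scheder and Tantow~\cite{ST}.

\begin{lemma}\label{LEM:System}
  From a \MAXCUT\ instance with nonnegative weights one can compute in polynomial time a guided system, each sink of which contains a local optimum of the instance.
\end{lemma}
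\begin{proof}
  Let $f(u)\in\{0,\dots,F\}$ be the cost of the cut $u$, where $F$ is the total weight. Let $S(u)$ be the first better neighbor of $u$, or $u$ itself if there is none. Choose $M$ minimal with $2^M>3F+3$. The variables are, in this order, bits $c_1,\dots,c_M$ and two cuts $u$ and $w$.

  The bits $c_i$ store a counter in Gray code. That is, let $b_0=0$ and $b_i=c_1\oplus\dots\oplus c_i$, and let $k$ be the number with binary digits $b_1\cdots b_M$. Write $k=3j+r$ with $r\in\{0,1,2\}$. An assignment is valid in the following cases:
  \[
  \begin{array}{ll}
    r=0: & f(u)\geq j,\\
    r=1: & f(w)\geq j+1,\\
    r=2: & f(w)\geq j+1 \text{ and } u\leq w \text{ in every coordinate}.
  \end{array}
  \]
  The all-zero assignment is valid. The guide of $c_i$ is $1\oplus b_{i-1}$, so $c_i$ differs from its guide exactly when $b_i=0$. The guide of each bit of $u$ is $1$ if $r=2$, and $0$ otherwise. The guides of the bits of $w$ are the bits of $S(u)$.

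  Consider a sink. Validity gives $k\leq 3F+2<2^M-1$, so there is a last index $i$ with $b_i=0$. Flipping $c_i$ complements $b_i,\dots,b_M$, and thus increases $k$ by one. As this is not a move, $(k+1,u,w)$ is invalid.

  If $r=1$, the absence of moves in $u$ gives $u=0$. If $r=2$, it gives $u=w$. In both cases $(k+1,u,w)$ would be valid, so $r=0$. The absence of moves in $w$ now gives $w=S(u)$, and the invalidity of $(k+1,u,w)$ gives $f(S(u))\leq j\leq f(u)$. Hence $u$ is a local optimum.
\end{proof}

\begin{definition}
  A \emph{guided formula} is a guided system in which $V$ is a conjunction of clauses $\ell_1\vee\ell_2\vee\ell_3$, each on three distinct variables. In each clause $\ell_3$ is the negation of a variable, called the \emph{head}. Moreover a second ordering of the variables is given, the \emph{circuit order}, in which the head of every clause comes after its other two variables.
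\end{definition}

\begin{lemma}\label{LEM:Formula}
  Finding a sink of a guided system reduces in polynomial time to finding a sink of a guided formula.
\end{lemma}
\begin{proof}
  We may assume that $n\geq2$ and that $0$ is not a sink. For each $i$ build a circuit $C_i$ that decides whether $x$ is valid for \emph{both} values of $x_i$. By De Morgan's laws we can take it to consist of binary AND and OR gates over the literals of the variables other than $x_i$. Join the outputs of these disjoint circuits by a binary tree of OR gates with root $o$. Inserting gates $a\wedge a$ if necessary, we assume that the inputs of every OR gate are two distinct gates.

  The variables of the formula are a dummy $d$, a variable $s$, the variables $x$, and the gates. This is their order for the purpose of guides. The circuit order is $d$, then $x$, then the gates in topological order, and finally $s$. An OR gate $g=a\vee b$ gives the clause $a\vee b\vee\ol g$. An AND gate $g=a\wedge b$ gives the implications $g\Rightarrow a$ and $g\Rightarrow b$, and we add $s\Rightarrow o$. An implication $g\Rightarrow a$ is written as the two clauses $a\vee d\vee\ol g$ and $a\vee\ol d\vee\ol g$.

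  The guides of $d$, $s$ and $x_i$ are $0$, $1$ and $s\wedge t_i$. Call $(s,x)$ \emph{active} if $x$ is valid and has a move in the given system, and in addition $s=1$ or $x=0$. The guides $g^*$ of the gates $g$ depend only on $(s,x)$. If $(s,x)$ is not active they are all $0$. Otherwise let $x_i$ be the first variable that can be moved. Then $g^*$ is the true value of $g$ for the gates of $C_i$, it is $1$ on the path from $C_i$ to $o$, and it is $0$ elsewhere.

  Consider a sink of the formula. We claim that $s=1$ and that $x$ is a sink of the given system. The clauses force each gate to be at most its true value, so $s=1$ implies that $x$ is valid. If the claim fails, therefore, either $s=0$ or $(s,x)$ is active. In both cases all clauses hold when every gate $g$ is given the value $g^*$.

  Note that a gate occurs negated only in the clauses of which it is the head. If some gate has $g<g^*$, then raising the first such gate in the circuit order is a move, because its inputs are at least as large as they are under the values $g^*$. Hence $g\geq g^*$ for all gates. If some gate has $g>g^*$, then lowering the last such gate is a move. Indeed, in a clause where it occurs unnegated, the head has the same value as under the values $g^*$, and the other literals remain at least as large. So $g=g^*$ for all gates.

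  If $s=0$ and $x\neq0$, then all gates are $0$, and lowering any $x_i$ of value $1$ is a move. If $s=0$ and $x=0$, then $(s,x)$ is active and $o=1$, so raising $s$ is a move. If $s=1$ and $(s,x)$ is active, let $x_i$ be the chosen variable. Every gate with a literal of $x_i$ as an input has value $0$, so flipping $x_i$ is a move. Each case is a contradiction.
\end{proof}

\section{Hard Instances of Degree Four}\label{SEC:Main}

In this section we prove the following proposition.

\begin{proposition}\label{PROP:Network}
  From a guided formula one can compute in polynomial time a guided network $N$ with all loads at most four, which has the variables of the formula among its vertices, such that every stable assignment restricts to a sink. We may require that $N-\zero$ is bipartite, or instead that it has only positive weights after switching some vertices.
\end{proposition}

The plan is to let each clause hold on to one of its true literals, so that this literal cannot flip. The guides decide which literal it is. If the assignment is not a sink, they make all clauses let go of a variable that ought to flip. This variable is then tied and must agree with its guide, which is a contradiction.

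We introduce the parts of $N$ one at a time. All lemmas refer to an arbitrary stable assignment of the finished network. A \emph{control} is a Boolean function used as an external guide. The controls are completed in Section~\ref{SEC:Controls}.

\subsection{Links and rings}

A \emph{link} of strength $w$ and control $p$ between literals $a$ and $b$ is either the edge $\{a,b\}$, or two edges $\{a,h\}$ and $\{h,b\}$, where $h$ is a new vertex with guide $p$. Its edges have strength $w$. We choose between the two forms in Section~\ref{SEC:Signs}. By (G), both have the following property, and likewise with $a$ and $b$ exchanged.
\begin{itemize}
\item[(L)] If $b=p$, then $a$ sees $p$ on the link.
\end{itemize}

A \emph{ring} with control $p$ has a \emph{master} $m$, three further vertices $u^-,u,u^+$, and four edges of equal strength,
\[
  \{m,u^-\},\quad \{u^-,u\},\quad \{u,u^+\},\quad \{u^+,\ol m\}\enspace.
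\]
The guide of $m$ is $p$. Each of $u^-,u,u^+$ has as its local guide its \emph{predecessor} in the list $m,u^-,u,u^+$. We allow the \emph{closing edge} $\{u^+,\ol m\}$ to be replaced by edges $\{u^+,h\}$ and $\{h,\ol m\}$ of the same strength, where $h$ has local guide $u^+$. Then $h=u^+$ by (G), so in either form $m$ sees $u^-$ and $\ol{u^+}$.

The master will have no other edges. Each of $u^-,u,u^+$ will have exactly two other edges, called \emph{outer}, and these two have equal strength. We say that such a vertex is \emph{held} if it sees its own value on both outer edges.

\begin{lemma}\label{LEM:Ring}
  Every ring satisfies the following.
  \begin{itemize}
  \item[(a)] Each of $u^-,u,u^+$ that is not held equals its predecessor.
  \item[(b)] If $u^-=u^+$, then $m=p$.
  \item[(c)] If none of $u^-,u,u^+$ is held, then $m=u^-=u=u^+=p$.
  \end{itemize}
\end{lemma}
\begin{proof}
  A vertex that differs from its predecessor and is not held sees the value of the predecessor on a ring edge and on an outer edge. This is half of its strength, contradicting (G). If $u^-=u^+$, then $m$ sees both values, so $m=p$ by (G). Part (c) follows from (a) and (b).
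\end{proof}

\subsection{Variables and taps}

A \emph{tap} has a \emph{source} $\ell$, which is a literal of the formula, and a control $p$. We shall always have $p\leq\ell$. The tap consists of a ring $m,v^-,v,v^+$ of strength $4$ with control $p$, an \emph{entry} vertex $y$ with guide $p$, and four edges of strength $5$,
\[
  \{y,v^-\},\quad \{y,v^+\},\quad \{\zero,v^-\},\quad \{\zero,v^+\}\enspace.
\]
See Figure~\ref{FIG:Gadgets}. The vertex $v$ is the \emph{output}. Its two outer edges are added in the next subsection, and have strength at most $3$ each. The tap is \emph{idle} if $p=y=0$.

Each variable of the formula is a vertex of $N$. Let $K\geq1$ be an upper bound on the number of taps with a common source. For each literal $\ell$, let $q_\ell$ be the OR of the controls of the taps with source $\ell$. Let $y_1,\dots,y_K$ be the entries of these taps, padded with copies of $\zero$. Put $f_0=\ell$, and add vertices $f_1,\dots,f_K$ with guide $q_\ell$. For $1\leq j\leq K$ add two links with control $q_\ell$: one of strength $10(K-j+1)$ between $f_{j-1}$ and $f_j$, and one of strength $10$ between $f_j$ and $y_j$.

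Thus the link to $f_{j-1}$ carries exactly half of the strength of $f_j$, and the link to $f_j$ carries exactly half of the strength of an entry $y_j$. A variable has two edges, one for each of its literals, and both have strength $10K$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,inner sep=0pt,minimum size=7mm},
  wt/.style={fill=white,inner sep=1.5pt,font=\scriptsize},
  ng/.style={line width=1.6pt}]
  \node[vx] (f) at (-1.7,0) {$f_j$};
  \node[vx] (y) at (0,0) {$y$};
  \node[vx] (vm) at (1.5,1.5) {$v^-$};
  \node[vx] (vp) at (1.5,-1.5) {$v^+$};
  \node[vx] (m) at (1.5,0) {$m$};
  \node[vx] (v) at (3,0) {$v$};
  \node (o1) at (0,1.5) {$\zero$};
  \node (o2) at (0,-1.5) {$\zero$};
  \draw[dashed] (f) -- node[wt]{10} (y);
  \draw (y) -- node[wt]{5} (vm);
  \draw (y) -- node[wt]{5} (vp);
  \draw (o1) -- node[wt]{5} (vm);
  \draw (o2) -- node[wt]{5} (vp);
  \draw (m) -- node[wt]{4} (vm);
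  \draw (vm) -- node[wt]{4} (v);
  \draw (v) -- node[wt]{4} (vp);
  \draw[ng] (vp) -- node[wt]{4} (m);
  \begin{scope}[xshift=5.2cm]
  \node[vx] (a1) at (0,0.9) {$\alpha_1$};
  \node[vx] (a2) at (0,-0.9) {$\alpha_2$};
  \node[vx] (z) at (1.5,0) {$z$};
  \node[vx] (zm) at (3,1.5) {$z^-$};
  \node[vx] (zp) at (3,-1.5) {$z^+$};
  \node[vx] (mm) at (3,0) {$m$};
  \node[vx] (bm) at (4.7,2.2) {$\beta^-$};
  \node[vx] (em) at (4.7,0.7) {$e^-$};
  \node[vx] (bp) at (4.7,-2.2) {$\beta^+$};
  \node[vx] (ep) at (4.7,-0.7) {$e^+$};
  \draw[ng,dashed] (a1) -- node[wt]{3} (a2);
  \draw[ng] (a1) -- node[wt]{3} (z);
  \draw[ng] (a2) -- node[wt]{3} (z);
  \draw (mm) -- node[wt]{2} (zm);
  \draw (zm) -- node[wt]{2} (z);
  \draw (z) -- node[wt]{2} (zp);
  \draw[ng] (zp) -- node[wt]{2} (mm);
  \draw[dashed] (zm) -- node[wt]{1} (bm);
  \draw[dashed] (zp) -- node[wt]{1} (bp);
  \draw (zm) -- node[wt]{1} (em);
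  \draw (zp) -- node[wt]{1} (ep);
  \draw[ng] (bm) -- node[wt]{1} (em);
  \draw[ng] (bp) -- node[wt]{1} (ep);
  \end{scope}
\end{tikzpicture}
\caption{A tap (left) and a clause (right), with strengths. Dashed lines are links, and a thick line has one negated end. Each of $\alpha_1,\alpha_2,\beta^-,\beta^+$ is the output of a tap.}
\label{FIG:Gadgets}
\end{figure}

\begin{lemma}\label{LEM:Tap}
  The taps have the following properties.
  \begin{itemize}
  \item[(a)] A tap whose source has value $0$ is idle, and its output is $0$.
  \item[(b)] If the output $v$ of a tap is not held, then $v=y=p$.
  \item[(c)] If all taps with source $x_k$ or $\ol{x_k}$ are idle, then $x_k$ equals its guide in $N$.
  \end{itemize}
\end{lemma}
\begin{proof}
  We start with two observations. First, $y=0$ implies $v=0$. Indeed, $v^-$ and $v^+$ then see $0$ on at least $10$ of their strength $18$, so both are $0$ by (M). Then $v$ sees $0$ on at least $8$ of its strength, which is at most $14$.

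  Second, suppose that $\ell$ has value $q_\ell$. By (L), (G) and induction on $j$, all $f_j$ equal $q_\ell$. By (L) and (G) again, $y=p$ in every tap with source $\ell$ and $p=q_\ell$.

  (a) If $\ell=0$ then $p=q_\ell=0$. The observations give $y=0$ and $v=0$.

  (b) Suppose that $y=1$. Then $v^-$ and $v^+$ see both values on their outer edges, so they are not held. Lemma~\ref{LEM:Ring}(c) gives $v^-=v=v^+=p$, and then $y=p$ by (G). Suppose instead that $y=0$. Then $v=0$. Also $p=0$, since $p=1$ would give $\ell=q_\ell=1$ and hence $y=1$.

  (c) For both literals $\ell$ of $x_k$ we have $q_\ell=0$ and $y_1=\dots=y_K=0$. By (L), (G) and downward induction, $f_K=\dots=f_1=0$. So $x_k$ sees $0$ on one of its edges, and $\ol{x_k}$ sees $0$ on the other. Hence $x_k$ sees each value on half of its strength, and (G) applies.
\end{proof}

We often use (b) in the form that an output which differs from its control must be held.

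\subsection{Clauses}

For each clause $\ell_1\vee\ell_2\vee\ell_3$ we take four taps, named after their outputs. The taps $\alpha_1$ and $\alpha_2$ have sources $\ell_1$ and $\ell_2$, and the taps $\beta^-$ and $\beta^+$ both have source $\ell_3$. We add a ring $m,z^-,z,z^+$ of strength $2$, and two \emph{alarms} $e^-$ and $e^+$ with constant guide $0$. From now on $m$ denotes the master of this ring. The parts are joined by three triangles:
\begin{itemize}
\item the edges $\{z,\ol{\alpha_1}\}$ and $\{z,\ol{\alpha_2}\}$, and a link between $\alpha_1$ and $\ol{\alpha_2}$, all of strength $3$;
\item for each $\sigma\in\{-,+\}$, the edges $\{e^\sigma,z^\sigma\}$ and $\{e^\sigma,\ol{\beta^\sigma}\}$, and a link between $\beta^\sigma$ and $z^\sigma$, all of strength $1$.
\end{itemize}

The clause is operated by a bit $\pi$ and an index $i\in\{1,2\}$, where $\pi=0$ is allowed only if $\ell_i=1$. The intention is that the clause relies on $\ell_3$ if $\pi=1$, and on $\ell_i$ if $\pi=0$. The control of the ring is $\pi$, and the controls of the taps are
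\[
  p(\alpha_i)=\ol\pi,\qquad p(\alpha_{3-i})=0,\qquad
  p(\beta^-)=\pi\wedge\ell_3,\qquad p(\beta^+)=(\pi\vee m)\wedge\ell_3\enspace.
\]
Each is at most its source, as promised. The link between $\beta^\sigma$ and $z^\sigma$ has control $p(\beta^\sigma)$. The link between $\alpha_1$ and $\ol{\alpha_2}$ has control $1$ if $i=1$, and $0$ if $i=2$. In both cases it acts as a link with control $1$ between $\alpha_i$ and $\ol{\alpha_{3-i}}$.

The term $m$ in $p(\beta^+)$ is there because values travel around a ring in one direction only. A ring that has begun to turn on cannot go back, so it must be allowed to finish before it can turn off.

\begin{lemma}\label{LEM:Clause}
  Every clause satisfies the following.
  \begin{itemize}
  \item[(a)] If $\ell_1=\ell_2=\ell_3=0$, then $e^-=1$ or $e^+=1$.
  \item[(b)] If $\pi=1$ and $\ell_3=1$, then $e^-=e^+=0$ and the tap $\alpha_i$ is idle.
  \item[(c)] If $\pi=0$ and $e^-=e^+=0$, then the taps $\alpha_{3-i}$, $\beta^-$ and $\beta^+$ are idle.
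  \end{itemize}
\end{lemma}
\begin{proof}
  By symmetry let $i=1$, so that the link between $\alpha_1$ and $\ol{\alpha_2}$ has control $1$. An alarm has two edges of equal strength and guide $0$, and therefore
  \begin{equation}\label{EQ:Alarm}
    e^\sigma=z^\sigma\wedge\ol{\beta^\sigma}\enspace.
  \end{equation}
  We next show that
  \begin{equation}\label{EQ:Open}
    \text{if } p(\beta^\sigma)=1, \text{ then } e^\sigma=0 \text{ and } z^\sigma \text{ is not held.}
  \end{equation}
  Suppose that $\beta^\sigma=0$. Then $\beta^\sigma$ is held, so $e^\sigma=1$, and $z^\sigma=1$ by~\eqref{EQ:Alarm}. But then $\beta^\sigma$ sees $1$ on its link by (L), a contradiction. Hence $\beta^\sigma=1$ and $e^\sigma=0$. Now $z^\sigma$ sees $1$ on the link and $0$ on the edge to $e^\sigma$. This proves~\eqref{EQ:Open}.

  \medskip
  (a) Here $\pi=1$, and all four outputs are $0$ by Lemma~\ref{LEM:Tap}(a). Thus $z$ sees $1$ on at least $6$ of its strength $10$, and $z=1$. Suppose that $z^-=z^+=0$. Then $m=1$ by Lemma~\ref{LEM:Ring}(b), so $z^-$ sees $1$ on at least $4$ of its strength $6$, contradicting (M). Hence $z^\sigma=1$ for some $\sigma$, and $e^\sigma=1$ by~\eqref{EQ:Alarm}.

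  \medskip
  (b) Here $p(\alpha_1)=p(\alpha_2)=0$ and $p(\beta^-)=p(\beta^+)=1$. By~\eqref{EQ:Open}, both alarms are $0$ and neither $z^-$ nor $z^+$ is held. Suppose that $z=0$. By Lemma~\ref{LEM:Ring}(c) the vertex $z$ is held, so $\alpha_1=\alpha_2=1$. By (L), $\ol{\alpha_2}$ sees $1$ on the link. So $\alpha_2$ differs from its control and is not held, which is impossible.

  Hence $z=1$. Both $\alpha_1$ and $\alpha_2$ see $0$ on their edges to $z$, so neither can be held at the value $1$. By Lemma~\ref{LEM:Tap}(b) both are $0$. By (L), $\alpha_1$ now sees $\ol{\alpha_2}=1$ on the link. Thus $\alpha_1$ is not held, and its tap is idle by Lemma~\ref{LEM:Tap}(b).

  \medskip
  (c) Here $p(\alpha_1)=1$ and $p(\alpha_2)=0$. Suppose that $\alpha_1=0$. Then $\alpha_1$ is held, which gives $z=1$ and, by (L), $\alpha_2=1$. But then $\alpha_2$ differs from its control and sees $\ol z=0$, which is impossible. So $\alpha_1=1$. By (L), $\alpha_2$ sees $0$ on the link, so it cannot be held at $1$, and $\alpha_2=0$. Consequently $z$ is not held. Since the alarms are $0$, neither $z^-$ nor $z^+$ can be held at the value $1$.

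  Suppose that $z^-=1$. Then $z^-$ is not held, so $m=1$ by Lemma~\ref{LEM:Ring}(a). Also $\beta^-=1$ by~\eqref{EQ:Alarm}, so $\ell_3=1$ by Lemma~\ref{LEM:Tap}(a). Hence $p(\beta^+)=1$, and $z^+$ is not held by~\eqref{EQ:Open}. Now Lemma~\ref{LEM:Ring}(c) gives $z^-=\pi=0$, a contradiction.

  So $z^-=0$. Lemma~\ref{LEM:Ring}(a) gives $z=0$ and then $z^+=0$, and Lemma~\ref{LEM:Ring}(b) gives $m=0$. Therefore $p(\beta^-)=p(\beta^+)=0$. Each $\beta^\sigma$ sees $0$ on its link by (L), and sees $\ol{e^\sigma}=1$, so it is not held. The vertex $\alpha_2$ has value $0$ and sees $\ol z=1$, so it is not held either. By Lemma~\ref{LEM:Tap}(b) the three taps are idle.
\end{proof}

\subsection{The controls}\label{SEC:Controls}

Let $E$ be the OR of all alarms, and let $x$ be the assignment to the variables. The guide of $x_k$ in $N$ is
\[
  \ol E\wedge t_k(x_1,\dots,x_{k-1})\enspace.
\]
From $E$ and $x$ we select a literal $\lambda$ to be released.
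\begin{itemize}
\item[(A)] If $E=1$ and $x\neq0$, then $\lambda$ is the last variable in the circuit order that has value $1$.
\item[(B)] If $E=0$, and $x$ is valid and has a move, then $\lambda$ is the true literal of the first variable that can be moved.
\end{itemize}
In all other cases no literal is selected. If $\lambda$ is selected, then it is true and its variable differs from its guide in $N$. Call a literal \emph{usable} if it is true and not selected. The parameters of each clause are given by the first of the following rules that applies.
\begin{enumerate}
\item If $\ell_3$ is usable, then $\pi=1$. We take $i=2$ if $\ell_2$ is selected, and $i=1$ otherwise.
\item If $\ell_1$ or $\ell_2$ is usable, then $\pi=0$, and $i$ is the smallest index with $\ell_i$ usable.
\item Otherwise $\pi=1$ and $i=1$.
\end{enumerate}
Thus $\pi=0$ only if $\ell_i=1$, as required. All controls are now defined, and circuits for them can be constructed in polynomial time.

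\begin{lemma}\label{LEM:Sink}
  In every stable assignment of $N$, $x$ is a sink of the formula.
\end{lemma}
\begin{proof}
  Suppose that a literal $\lambda$ is selected. The taps with source $\ol\lambda$ are idle by Lemma~\ref{LEM:Tap}(a). We show that those with source $\lambda$ are idle as well. Consider a clause containing $\lambda$.

  In case (A), $\lambda$ is an unnegated variable, so it is $\ell_1$ or $\ell_2$. The head comes later in the circuit order and therefore has value $0$. So rule~1 applies and $\lambda$ is $\ell_i$. Its tap is idle by Lemma~\ref{LEM:Clause}(b).

  In case (B), the clause remains satisfied when $\lambda$ is made false, and its variables are distinct. So it contains a usable literal. If rule~1 applies, then $\lambda$ is $\ell_i$, and we use Lemma~\ref{LEM:Clause}(b) again. Otherwise rule~2 applies, and $\lambda$ is $\ell_{3-i}$ or $\ell_3$. Since $E=0$, its taps are idle by Lemma~\ref{LEM:Clause}(c).

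  By Lemma~\ref{LEM:Tap}(c) the variable of $\lambda$ equals its guide, a contradiction. Hence no literal is selected.

  If $E=1$, it follows that $x=0$. But then rule~1 applies to every clause, and Lemma~\ref{LEM:Clause}(b) gives $E=0$. So in fact $E=0$. By Lemma~\ref{LEM:Clause}(a), $x$ is valid. As (B) does not apply, $x$ has no move.
\end{proof}

\subsection{Loads, parities and signs}\label{SEC:Signs}

\begin{proof}[Proof of Proposition~\ref{PROP:Network}]
  Order the vertices as follows: $\zero$, the alarms, the variables $x_1,\dots,x_n$, the masters of the rings of strength $2$, and then all other vertices, with each ring listed in its own order. Every guide depends only on earlier vertices, so $N$ is a guided network. Only the alarms, the variables and the masters of the rings of strength $2$ are read. The following table shows that all loads are at most four.
  \[
  \begin{array}{l|ccc}
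    & \text{degree} & \text{external guide} & \text{read}\\\hline
    \text{variables and alarms} & 2 & \text{yes} & \text{yes}\\
    \text{masters} & 2 & \text{yes} & \text{possibly}\\
    \text{vertices } u^-,u,u^+ \text{ of a ring} & 4 & \text{no} & \text{no}\\
    \text{entries } y \text{ and vertices } f_j & \leq 3 & \text{yes} & \text{no}\\
    \text{subdividing vertices } h & 2 & \text{possibly} & \text{no}
  \end{array}
  \]

  Lemma~\ref{LEM:Sink} holds whichever links and closing edges are subdivided, and we now make this choice. Let $R$ be the graph obtained by deleting $\zero$, all links and all closing edges. Each of the three triangles of a clause has lost a link, and each ring has lost its closing edge. The only cycles of $R$ are therefore the cycles $y,v^-,v,v^+$ of the taps. They are disjoint, and each has four edges, all of negative weight. Hence $R$ is bipartite. Moreover all weights of $R$ can be made positive by switching: switch $v^-$ and $v^+$ in each tap, and correct each remaining edge, which is a bridge, by switching everything on one side of it if needed.

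  To make $N-\zero$ bipartite, fix a 2-coloring of $R$, and subdivide exactly those links and closing edges whose ends have the same color. To make its weights positive, fix a switching that makes $R$ positive, and subdivide exactly those links and closing edges that would otherwise have negative weight. The two halves of each then have the same sign, and we switch the middle vertex if this sign is negative.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{THM:Four} and~\ref{THM:Bipartite}]
  Start from an instance of the problem in Theorem~\ref{THM:SY}, and apply in turn Lemma~\ref{LEM:System}, Lemma~\ref{LEM:Formula}, Proposition~\ref{PROP:Network} and Lemma~\ref{LEM:Compile}. In polynomial time this gives a graph of maximum degree four, which at our choice has positive weights or is bipartite. From any of its local optima we obtain a stable assignment, then a sink of the formula, a sink of the system, and finally a local optimum of the original instance.

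  In the bipartite case, let $B$ be the matrix with rows and columns indexed by the two color classes and with the negated weights as entries, padded with zeros to make it square. Write a cut as a pair of $(-1,1)$ vectors $\xi,\eta$. Its cost is $\frac12\xi^{\mathsf T}B\eta$ plus a constant. So it is a local optimum exactly when all row and column sums of the matrix $(\xi_ib_{ij}\eta_j)$ are nonnegative.
\end{proof}

\end{document}
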